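\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}{Example}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A sharp improvement of the Geil--Martin bound for primary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the bound of Geil and Martin for general primary linear codes. We then determine which footprints a set of zeros of a generalised $C_{ab}$ polynomial can have. This gives bounds on all generalised Hamming weights of the related codes. For point sets made up of full fibres the bounds are best possible, for all $a$ and $b$, any number of fibres and any set of leading monomials. We also solve a problem of Geil and Martin by decoding up to half their bound in time polynomial in the length and the field size.
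\end{abstract}

\section{Introduction}
In this paper we improve the bound for primary codes given by Geil and Martin in~\cite{GM}, itself an improvement of the Feng--Rao bound~\cite{FR,AG}. Their main application is to codes from generalised $C_{ab}$ polynomials $X^a+\alpha Y^b+\cdots$, where $a$ and $b$ need not be coprime. For coprime $a$ and $b$ such codes are governed by a numerical semigroup, and much is known~\cite{HLP,normtrace,CLMS,CGLMS}. Without coprimality, later tools include symbolic computation of footprints for individual curves~\cite{GO} and B\'ezout bounds for complete intersections in the standard grading~\cite{CSS}. To our knowledge, however, the formula in~\cite[Sec.~4]{GM} has remained the best general estimate in terms of the leading monomial.

Our central result, Theorem~\ref{thmfoot}, characterises the footprints of finite sets of zeros of generalised $C_{ab}$ polynomials, and likewise of irreducible ones. From it we derive the optimal form of the formula in~\cite[Sec.~4]{GM} and extend it to every generalised Hamming weight. The lower bounds for higher weights need no assumption on the number of zeros. Optimal means that for every $a$, $b$, every number $\ell$ of full fibres and every set of leading monomials, the bound is attained over some finite field. For an infinite family with $\ell=q$, containing two of the examples in~\cite{GM}, we obtain the true minimum distances.

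The minimum distance estimate comes from a bound that applies to any linear code and is never weaker than that of~\cite{GM}. This bound is built from functions satisfying the triangle inequality, which leads to the decoder asked for in~\cite[Sec.~10]{GM}.

Several ideas are borrowed. Our condition for irreducible polynomials is a weighted form of the connectedness of the numerical character of Gruson and Peskine~\cite{GP}. The matrices behind Section~\ref{secfoot} are relatives of the Hilbert--Burch matrices of Conca and Valla~\cite{CV}. The triangle inequality is an instance of the theory of minimal rank completions of triangular matrices~\cite{KW}, and the decoder works coset by coset as in~\cite{FR,Duursma}.

Section~\ref{secbound} contains the new bound for affine variety codes and Section~\ref{secfoot} the characterisation of footprints. We treat minimum distances in Section~\ref{secopt} and higher weights in Section~\ref{secghw}. In Section~\ref{seclin} we pass to general linear codes and decode them. Section~\ref{secdual} concerns the companion bound for dual codes, and Section~\ref{secconc} concludes.

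\section{Improving the Geil--Martin bound for primary affine variety codes}\label{secbound}
Let $Z\subseteq\bbF_q^m$ consist of $n$ points, let $I_q$ be its vanishing ideal, and let $\ev$ denote evaluation of polynomials on $Z$. A primary affine variety code~\cite{FL} is the image under $\ev$ of a space of polynomials. Fix a monomial ordering $\prec$. The footprint $\Delta(J)$ of an ideal $J$ is the set of monomials that are not the leading monomial of an element of $J$.

We use the following standard facts~\cite[Sec.~2]{GM}. We have $\Delta(I_q)=\{M_1\prec\cdots\prec M_n\}$, and the words $\vec u_s=\ev(M_s)$ form a basis of $\bbF_q^n$. Polynomials $A_1,\dots,A_h$ have exactly
\begin{equation}\label{eqfoot}
\#\Delta(I_q+\langle A_1,\dots,A_h\rangle)
\end{equation}
common zeros in $Z$. Let $\rho(\vec x)$ be the largest $s$ such that $\vec u_s$ occurs in $\vec x$, with $\rho(\vec 0)=0$. We call $M_{\rho(\vec x)}$ the leading monomial of $\vec x\ne\vec0$. Then $\rho(\ev(A))=l$ if $\lm(A)=M_l$, and $\rho(\ev(A))<l$ if $\lm(A)\prec M_l$. The componentwise product is written $\ast$.

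We first recall the bound to be improved. A pair $(z,j)$ is strongly one-way well-behaving (SOWB) with respect to a set $S\ni z$ if $\rho(\vec u_s\ast\vec u_j)<\rho(\vec u_z\ast\vec u_j)$ for all $s\in S\setminus\{z\}$. Let $0\le v<i$. For $1\le t\le v$, let $\mathcal L(t)$ be the set of non-zero values $\rho(\vec u_z\ast\vec u_j)$ where $z\in\{i-t,i\}$ and $(z,j)$ is SOWB with respect to $\{1,\dots,i-t,i\}$. Define $\mathcal L(v+1)$ likewise, with $z=i$ and the set $\{1,\dots,i-v-1,i\}$.

\begin{theorem}[\cite{GM}]\label{thmGM}
If $\rho(\vec c)=i$ then $w_H(\vec c)\ge\min\{\#\mathcal L(1),\dots,\#\mathcal L(v+1)\}$.
\end{theorem}

This bound multiplies only by monomials, and it records only whether coefficients vanish. We allow all multipliers and use the values of the coefficients.

\begin{definition}\label{defsigma}
For a subspace $K\subseteq\bbF_q^n$, a word $\vec x$ and $1\le l\le n$, put
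\begin{align*}
V_l(K)&=\{\vec y\in\bbF_q^n\mid\rho(\vec z\ast\vec y)<l\text{ for all }\vec z\in K\},\\
\Lambda_K(\vec x)&=\{l\mid\rho(\vec x\ast\vec y)=l\text{ for some }\vec y\in V_l(K)\},
\end{align*}
and $\sigma_K(\vec x)=\#\Lambda_K(\vec x)$.
\end{definition}

\begin{lemma}\label{lembasic}
The number $\sigma_K(\vec x)$ depends only on $\vec x+K$ and is unchanged when $\vec x$ is multiplied by a non-zero scalar. If $K'\subseteq K$ then $\sigma_K(\vec x)\le\sigma_{K'}(\vec x)\le w_H(\vec x)$.
\end{lemma}
\begin{proof}
The first statement is immediate from the definition, and the first inequality follows from $V_l(K)\subseteq V_l(K')$. Finally, $\sigma_{\{\vec0\}}(\vec x)$ counts the non-zero values of $\rho$ on the space $\vec x\ast\bbF_q^n$. It therefore equals the dimension of this space, which is $w_H(\vec x)$.
\end{proof}

\begin{theorem}\label{thmnew}
Let $0\le v<i$ and put $K_t=\Span\{\vec u_1,\dots,\vec u_{i-t-1}\}$ for $0\le t\le v$. Define
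\begin{align*}
\beta(i,v)&=\min\big\{\sigma_{K_v}(\vec u_i+\vec x)\mid\vec x\in\Span\{\vec u_{i-v},\dots,\vec u_{i-1}\}\big\},\\
\beta'(i,v)&=\min\big(\{\sigma_{K_v}(\vec u_i)\}\cup\{\sigma_{K_t}(\vec u_i+\gamma\vec u_{i-t})\mid1\le t\le v,\ \gamma\ne0\}\big).
\end{align*}
If $\rho(\vec c)=i$ then
$$w_H(\vec c)\ge\beta(i,v)\ge\beta'(i,v)\ge\min\{\#\mathcal L(1),\dots,\#\mathcal L(v+1)\}.$$
\end{theorem}
\begin{proof}
The first inequality follows from Lemma~\ref{lembasic}. So does the second: if $\vec x\neq\vec0$ has highest term $\gamma\vec u_{i-t}$, then
$$\sigma_{K_v}(\vec u_i+\vec x)\ge\sigma_{K_t}(\vec u_i+\vec x)=\sigma_{K_t}(\vec u_i+\gamma\vec u_{i-t}).$$
Let $l\in\mathcal L(t)$, $t\le v$, come from the pair $(z,j)$. Then $\vec u_j\in V_l(K_t)$. One of $\rho(\vec u_i\ast\vec u_j)$ and $\rho(\vec u_{i-t}\ast\vec u_j)$ equals $l$ and the other is smaller. Hence $l\in\Lambda_{K_t}(\vec u_i+\gamma\vec u_{i-t})$ for all $\gamma\ne0$. In the same way $\mathcal L(v+1)\subseteq\Lambda_{K_v}(\vec u_i)$.
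\end{proof}

To evaluate $\beta$, give the variables positive weights $w$ and assume that $\prec$ first compares weights. The top form $\widehat A$ of a non-zero polynomial $A$ is the sum of its terms of highest weight.

\begin{proposition}\label{propgraded}
Let $v$ be the number of $s<i$ with $w(M_s)=w(M_i)$, and let $A=\sum_{s\le i}a_sM_s$ with $a_i\ne0$. Let $J$ be generated by $\widehat A$ and the top forms of the non-zero elements of $I_q$. Then $\Delta(J)\subseteq\Delta(I_q)\setminus\{M_i\}$ and $\sigma_{K_v}(\ev(A))\ge n-\#\Delta(J)$.
\end{proposition}
\begin{proof}
The inclusion holds because a polynomial and its top form have the same leading monomial. Let $M_l\notin\Delta(J)$. As $J$ is weighted homogeneous, we have $M_l=\lm(H\widehat A+\sum_jH_j\widehat G_j)$, where $G_j\in I_q$ and every non-zero summand is homogeneous of weight $w(M_l)$. Then $HA+\sum_jH_jG_j$ also has leading monomial $M_l$, so $\rho(\ev(A)\ast\ev(H))=l$. For $s<i-v$ the weight of $HM_s$ is less than $w(M_l)$, so $\ev(H)\in V_l(K_v)$. Thus $l\in\Lambda_{K_v}(\ev(A))$.
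\end{proof}

\section{Footprints from generalised $C_{ab}$ polynomials}\label{secfoot}
Fix positive integers $a,b$ and write
$$g=\gcd(a,b),\qquad w(Y)=a'=a/g,\qquad w(X)=b'=b/g.$$
In this and the next two sections $\prec$ compares first weights and then exponents of $X$. Following~\cite{GM}, but allowing $a=b$, we call $F$ a \emph{generalised $C_{ab}$ polynomial} if $\widehat F=X^a+\alpha Y^b$ with $\alpha\ne0$.

We call $F$ \emph{optimal over} a set $B\subseteq\bbF_q$ of size $\ell\ge1$ if $F(X,y)$ has $a$ distinct roots in $\bbF_q$ for each $y\in B$. The set $Z(F,B)$ of these $a\ell$ points has footprint
$$\Box=\{X^iY^j\mid i<a,\ j<\ell\},$$
since $F$ and $\prod_{y\in B}(Y-y)$ vanish on it. The optimal polynomials of~\cite{GM} are the case $B=\bbF_q$.

\begin{definition}
A staircase is a sequence of integers $\eta_0\ge\cdots\ge\eta_{a-1}\ge0$. We identify it with the set $\{X^iY^j\mid i<a,\ j<\eta_i\}$, of size $|\eta|=\sum\eta_i$. For $0\le s<t\le a$, the interval $[s,t)=\{s,\dots,t-1\}$ is flat if
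$$e(s,t):=(t-s)\frac ba-(\eta_s-\eta_{t-1})\ge0.$$
A block partition is a partition of $[0,a)$ into intervals, called blocks, whose lengths are divisible by $a'$. The staircase is
\begin{itemize}
\item admissible if some block partition consists of flat intervals;
\item connected if for each $0<s<a$ some flat interval contains $s-1$ and $s$.
\end{itemize}
\end{definition}

For $g=1$ admissibility says $\eta_0-\eta_{a-1}\le b$, which is the semigroup condition behind the Feng--Rao bound for $C_{ab}$ curves. The general case is as follows.

\begin{theorem}\label{thmfoot}\
\begin{enumerate}
\item Let $\Bbbk$ be a field and let $J\subseteq\Bbbk[X,Y]$ be an ideal with finite footprint that contains a generalised $C_{ab}$ polynomial $F$. Then $\Delta(J)$ is an admissible staircase. It is connected if $F$ is irreducible over $\Bbbk$.
\item Let $\eta\subseteq\Box$ be admissible and let $p$ be a prime. Over some finite field of characteristic $p$ there is a generalised $C_{ab}$ polynomial $F$, optimal over a set $B$ of size $\ell$, and a subset $Z'\subseteq Z(F,B)$ whose vanishing ideal has footprint $\eta$. If $\eta$ is also connected and $p\nmid g$, then $F$ can be chosen absolutely irreducible.
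\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
As $\lm(F)=X^a$, the footprint is a staircase $\eta$. For $0\le i<a$ choose $f_i\in J$ with leading monomial $X^iY^{\eta_i}$, of weight $d_i=ib'+\eta_ia'$. The leading monomial of a non-zero element of $J$ is divisible by $X^a$ or is a power of $Y$ times some $\lm(f_j)$. Division therefore gives $N_{ij}\in\Bbbk[Y]$ with
$$Xf_i\equiv\sum_jN_{ij}f_j\pmod F,$$
where $\lm(N_{ij}f_j)\preceq X^{i+1}Y^{\eta_i}$ whenever $N_{ij}\ne0$. For these entries the definition of $\prec$ yields
\begin{equation}\label{eqdeg}
a'\deg N_{ij}\le d_i+b'-d_j,\quad\text{with equality only if }j\le i+1.
\end{equation}
Note also that $d_{t-1}+b'-d_s=a'e(s,t)$ for $s<t$.

The leading monomial of a non-trivial $\Bbbk[Y]$-combination of the $f_i$ is not divisible by $X^a$. So the $f_i$ form a basis of $\Bbbk(Y)[X]/\langle F\rangle$ over $\Bbbk(Y)$. The matrix $N$ represents multiplication by $X$, and hence $F=\det(X\cdot\mathrm{Id}-N)$. Setting $X=0$ shows that $\det N$ has degree $b$.

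Consequently some permutation $\pi$ has all $N_{i\pi(i)}\ne0$ and $\sum_i\deg N_{i\pi(i)}\ge b$. The corresponding right-hand sides in~(\ref{eqdeg}) add up to $ab'=a'b$. Thus equality holds in~(\ref{eqdeg}) for every pair $(i,\pi(i))$, and $\pi(i)\le i+1$ for all $i$. Such a permutation is a product of cycles
$$s\mapsto s+1\mapsto\cdots\mapsto t-1\mapsto s$$
on intervals that partition $[0,a)$. For each of them $e(s,t)=\deg N_{t-1,s}$ is a non-negative integer. So $[s,t)$ is flat and $a'$ divides $t-s$, and $\eta$ is admissible.

If no flat interval contains $s-1$ and $s$, then~(\ref{eqdeg}) forces $N_{ij}=0$ for all $j<s\le i$. Then $N$ is block triangular and $F$ is reducible.
\end{proof}

For the converse we build $F$ from its intervals. The following lemma ensures that the top form comes out as a binomial. A \emph{packing} $\mathcal S$ is a possibly empty family of pairwise disjoint flat intervals, and $\|\mathcal S\|$ is the sum of their lengths. Attach a variable $c_{s,t}$ to each flat interval of length divisible by $a'$. For an interval $Q$ of length $ma'$ put
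$$\Psi_Q(U)=\sum_{\mathcal S}U^{m-\|\mathcal S\|/a'}\prod_{[s,t)\in\mathcal S}(-c_{s,t}),$$
the sum being over the packings of such intervals inside $Q$. Put $\Psi_\emptyset=1$.

\begin{lemma}\label{lemtop}
Fix a block partition into flat intervals. Over an algebraically closed field, the $c_{s,t}$ can be given values such that $\Psi_{[0,a)}=U^g-1$, and such that $c_{s,t}\ne0$ whenever $[s,t)$ is a block or is contained in no block.
\end{lemma}
\begin{proof}
Let $Q=[s,t)$ be flat of length $ma'$. We claim that $m$ flat subintervals of $Q$, including $Q$, can be marked so that the following holds. If the unmarked variables are zero, then every monic polynomial of degree $m$ equals $\Psi_Q$ for a finite, non-zero number of values of the marked variables, and $\Psi_Q(0)=-c_{s,t}$.

Take the least $j\in\{s,s+a',\dots,t-a'\}$ for which $R=[j+a',t)$ is flat or empty. If $j>s$ then $[j,t)$ is not flat, so
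$$\eta_s-\eta_{j-1}\le(\eta_s-\eta_{t-1})-(\eta_j-\eta_{t-1})<(j-s)\frac ba.$$
Hence $L=[s,j)$ is flat or empty too. Mark $Q$ and the intervals marked by induction in $L$ and $R$. With the unmarked variables zero we get $\Psi_Q=U\Psi_L\Psi_R-c_{s,t}$. A monic polynomial splits into two monic factors of prescribed degrees in a finite, non-zero number of ways, so the claim follows.

Apply the claim to every block. This marks $g$ intervals. If the unmarked variables are zero, $\Psi_{[0,a)}$ is the product of the $\Psi_Q$ over the blocks. So the equation $\Psi_{[0,a)}=U^g-1$ has a finite, non-zero number of solutions with all unmarked variables zero. At these solutions the block variables are non-zero, because $U^g-1$ has a non-zero constant term.

Let $\mathcal V$ be an irreducible component of the full solution set through one of these solutions. There are $g$ equations, so $\dim\mathcal V$ is at least the number of unmarked variables. The projection of $\mathcal V$ to the unmarked coordinates has a finite non-empty fibre over $0$. By the theorem on the dimension of fibres it is dominant. Thus no unmarked variable and no block variable vanishes identically on $\mathcal V$, and at some point of $\mathcal V$ all of them are non-zero. Intervals contained in no block are unmarked, so we are done.
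\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thmfoot}]
Let $\Bbbk=\overline{\bbF}_p$. Fix a block partition into flat intervals and values $c_{s,t}$ as in Lemma~\ref{lemtop}.

\medskip\noindent\underline{The polynomial.}
Put $\eta_{-1}=\ell$ and $\eta_a=0$. For $-1\le i<a$ let $\varphi_i(Y)$ be monic of degree $\eta_i-\eta_{i+1}$. For each flat $[s,t)$ let $\psi_{s,t}(Y)$ have degree at most $e(s,t)$. If $a'\mid t-s$, we require its coefficient of $Y^{e(s,t)}$ to be $c_{s,t}$. All remaining coefficients of these polynomials are independent parameters, collectively denoted $\xi$. They include the constant term $\lambda_i$ of $\psi_{i,i+1}$, because $e(i,i+1)=b/a>0$.

Put $P_{s,t}=\psi_{s,t}\varphi_s\cdots\varphi_{t-2}$. For any subset $Q\subseteq[0,a)$ define
\begin{equation}\label{eqFQ}
F_Q=\sum_{\mathcal S}X^{\#Q-\|\mathcal S\|}\prod_{[s,t)\in\mathcal S}(-P_{s,t}),
\end{equation}
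summing over all packings inside $Q$, and let $F=F_{[0,a)}$. We have $\deg P_{s,t}\le(t-s)b/a$. Hence $\lm(F_Q)=X^{\#Q}$ and
$$\widehat F=Y^b\,\Psi_{[0,a)}(X^{a'}/Y^{b'})=X^a-Y^b.$$
Group the packings in~(\ref{eqFQ}) by their intervals of length at least two. An index $i$ outside these intervals then contributes the factor $X-\psi_{i,i+1}$. So $F$ involves $X$ and the $\lambda_i$ only through $z_i=X-\lambda_i$, and it has degree one in each $z_i$. As a polynomial in the $z_i$ with $i\notin Q$, its coefficient of $\prod_{i\notin Q}z_i$ is $F_Q$.

\medskip\noindent\underline{The points.}
We want $\Phi=\varphi_{-1}\cdots\varphi_{a-1}$ to have $\ell$ distinct roots, and $F(X,y)$ to be separable for each root $y$. This is the non-vanishing of a polynomial in $\xi$, namely the discriminant of $\Phi$ times the resultant of $\Phi$ and $\operatorname{disc}_XF$. That polynomial is not zero. Indeed, fix all parameters except the $\lambda_i$ so that $\Phi$ is separable. For each root $y$, the part of $F(X,y)$ of highest degree in $X$ and the $\lambda_i$ is $\prod(X-\lambda_i)$. Its discriminant is thus a polynomial in the $\lambda_i$ with highest part $\prod_{i<j}(\lambda_i-\lambda_j)^2\ne0$.

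Choose values of $\xi$ in $\Bbbk$ satisfying this condition, and let $B$ be the set of roots of $\Phi$. Then $F$ is optimal over $B$ in a suitable finite field. Let $0\le i<a$ and $\varphi_i(y)=0$. Then $P_{s,t}(y)=0$ for every flat interval containing $i$ and $i+1$. So $F_{[0,i+1)}(X,y)$ divides $F_{[0,t)}(X,y)$ for all $t>i$. Hence
$$Z'=\bigcup_{i=0}^{a-1}\{(x,y)\mid\varphi_i(y)=F_{[0,i+1)}(x,y)=0\}$$
is a subset of $Z(F,B)$ with $\sum_i(i+1)(\eta_i-\eta_{i+1})=|\eta|$ elements. For $0\le t<a$ the polynomial $F_{[0,t)}\varphi_t\cdots\varphi_{a-1}$ vanishes on $Z'$ and has leading monomial $X^tY^{\eta_t}$. The footprint of $Z'$ is therefore contained in $\eta$, and by counting it equals $\eta$.

\medskip\noindent\underline{Irreducibility.}
Assume that $\eta$ is connected and $p\nmid g$, and treat $\xi$ as variables again. By the Bertini--Noether theorem~\cite[Prop.~9.4.3]{FJ}, a polynomial over $\Bbbk[\xi]$ that is absolutely irreducible over $\Bbbk(\xi)$ stays absolutely irreducible for all values of $\xi$ outside a hypersurface. So it suffices to prove that $F$ is absolutely irreducible over $\Bbbk(\xi)$.

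Any two neighbouring indices lie in a flat interval $[s,t)$ with $P_{s,t}\ne0$. If they are in one block, take that block. Otherwise take any flat interval containing both. If its length is divisible by $a'$ then $c_{s,t}\ne0$, and if not then the constant term of $\psi_{s,t}$ is a parameter.

We now adapt Frobenius's classical argument for determinants. Suppose that $F$ is a product of two non-units in $\Bbbk[\xi,X,Y]$, and use the $z_i$ as variables in place of the $\lambda_i$. Each $z_i$ occurs in exactly one factor. Let $S$ be the set of $i$ for which it is the first. Since $\prod_iz_i$ has coefficient $1$ in $F$, neither $S$ nor its complement is empty. We may also assume that in each factor the product of its $z_i$ has coefficient $1$. Extracting coefficients as above gives
$$F_Q=F_{Q\cap S}F_{Q\setminus S}\quad\text{for all }Q.$$
By the previous paragraph some flat interval $Q=[s,t)$ with $P_{s,t}\ne0$ meets both $S$ and its complement. For a shortest one,~(\ref{eqFQ}) gives $F_Q=F_{Q\cap S}F_{Q\setminus S}-P_{s,t}$, a contradiction. By Gauss's lemma $F$ is irreducible over $\Bbbk(\xi)$.

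Let $E$ be an irreducible factor of $F$ over the algebraic closure of $\Bbbk(\xi)$, with leading coefficient $1$. Its top form divides $X^a-Y^b$ and so has coefficients in $\Bbbk$. Every conjugate of $E$ is thus a factor of $F$ with the same top form. As $p\nmid g$, the polynomial $X^a-Y^b$ is squarefree, so every conjugate equals $E$. A power of $E$ is then defined over $\Bbbk(\xi)$, and the irreducible $F$ divides it. Since $\widehat F$ is squarefree, so is $F$, and $F=E$.
\end{proof}

To turn Theorem~\ref{thmfoot} into formulas we need one more lemma. Write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lemeps}
The largest size of an admissible staircase contained in a staircase $\mu$ is $|\mu|-\epsilon(\mu)$, where
$$\epsilon(\mu)=\min_{\mathcal P}\sum_{[s,t)\in\mathcal P}\ \sum_{i=s}^{t-1}\Big(\mu_i-\mu_{t-1}-(t-s)\frac ba\Big)^+$$
and $\mathcal P$ runs through the block partitions.
\end{lemma}
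\begin{proof}
If $\eta\subseteq\mu$ and the blocks of $\mathcal P$ are flat for $\eta$, then
$$\eta_i\le\min\{\mu_i,\ \mu_{t-1}+(t-s)b/a\}\quad\text{for }i\in[s,t)\in\mathcal P.$$
The right-hand sides themselves form a staircase in $\mu$ for which these blocks are flat.
\end{proof}

\section{Codes from optimal generalised $C_{ab}$ polynomials}\label{secopt}
Let $F$ be optimal over a set $B$ of size $\ell$ and let $Z=Z(F,B)$, so that $n=a\ell$. For $M=X^{\alpha_1}Y^{\alpha_2}\in\Box$ write $\alpha_1=\nu a'+T$ with $0\le T<a'$, and put
\begin{align*}
\delta(M)&=(a-\alpha_1)(\ell-\alpha_2)+\min\big\{\alpha_1(\ell-\alpha_2-b)^+,\ T(\ell-\alpha_2-b+\nu b')^+\big\},\\
\delta_{\rm irr}(M)&=(a-\alpha_1)(\ell-\alpha_2)+\alpha_1(\ell-\alpha_2-b)^+.
\end{align*}

\begin{theorem}\label{thmopt}
Let $\vec c$ have leading monomial $M=M_i$, and let $v$ be as in Proposition~\ref{propgraded}.
\begin{enumerate}
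\item We have $w_H(\vec c)\ge\beta(i,v)\ge\delta(M)$.
\item If $F$ is irreducible then $w_H(\vec c)\ge\delta_{\rm irr}(M)$.
\item For all $a$, $b$, $\ell$ and $M$, each of the two bounds is attained for some $q$, $F$, $B$ and $\vec c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu$ be $\Box$ with the multiples of $M$ removed. Thus $\mu_s=\ell$ for $s<\alpha_1$ and $\mu_s=\alpha_2$ otherwise. In Lemma~\ref{lemeps} only the block $[ja',t)$ containing $\alpha_1$ contributes. Here $0\le j\le\nu$, and the contribution is least for $t=a$. So
\begin{equation}\label{eqeps}
\epsilon(\mu)=\min_{0\le j\le\nu}(\alpha_1-ja')(\ell-\alpha_2-b+jb')^+.
\end{equation}
If $\ell-\alpha_2\le b$, the term with $j=0$ vanishes. Otherwise the terms are a concave function of $j$. In both cases the minimum is taken at $j=0$ or $j=\nu$. Therefore
\begin{equation}\label{eqdelta}
\delta(M)=n-\max\{|\eta|\mid\eta\subseteq\Box\text{ admissible},\ M\notin\eta\}.
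\end{equation}
The ideal $J$ of Proposition~\ref{propgraded} contains the generalised $C_{ab}$ polynomial $\widehat F$. So $\Delta(J)$ is admissible by Theorem~\ref{thmfoot}, and part 1 follows.

For part 2 write $\vec c=\ev(A)$ with $\lm(A)=M$. The staircase $\eta=\Delta(I_q+\langle A\rangle)\subseteq\mu$ is connected. Put $d_s=sb'+\eta_sa'$. We have $d_{s+1}\le d_s+b'$ for all $s$, and $d_s\le d_{t-1}+b'$ when $[s,t)$ is flat. By connectedness, steps of these two kinds lead from any index to any other. So when the $d_s$ are sorted, consecutive values differ by at most $b'$. The smallest is at most $d_{\alpha_1}\le w(M)$. Summing gives $a'|\eta|\le a\,w(M)$, that is, $|\eta|\le b\alpha_1+a\alpha_2$. By~(\ref{eqfoot}),
$$w_H(\vec c)\ge\max\{n-|\mu|,\ n-b\alpha_1-a\alpha_2\}=\delta_{\rm irr}(M).$$

For part 3 take $\eta$ attaining the maximum in~(\ref{eqdelta}). In the irreducible case take instead $\eta_s=\min\{\mu_s,\alpha_2+b\}$. This staircase has size $n-\delta_{\rm irr}(M)$, and it is admissible and connected because $[0,a)$ is flat. Choose $F$, $B$ and $Z'$ by Theorem~\ref{thmfoot}. Let $A_M$ be $M$ minus its normal form modulo the vanishing ideal of $Z'$. As $M\notin\eta$, we have $\lm(A_M)=M$. Moreover $A_M$ vanishes on $Z'$, so $w_H(\ev(A_M))\le n-|\eta|$.
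\end{proof}

\begin{remark}
Let $\ell=q$. If $a'<\alpha_1<a-a'$, $T\ne0$ and $\alpha_2<q-b$, the formula of~\cite[Sec.~4]{GM} gives $(a-\alpha_1)(q-\alpha_2)+T(q-\alpha_2-b)$. Then $\delta(M)$ is larger by
$$\nu\min\{a'(q-\alpha_2-b),\ Tb'\}>0.$$
For all other monomials the two formulas agree. Geil and Martin remark that theirs is the strongest consequence of Theorem~\ref{thmGM} for these codes. Part 2 combines the footprint bound with a B\'ezout estimate that could also be obtained from a resultant. The point of including it is that the combination is optimal.
\end{remark}

\begin{example}
Let $q$ be even and let $F=\Tr_{q/2}(X)+H(Y)$ with $\deg H=b$, as in the examples of~\cite{GM}. If $H$ contains an odd exponent larger than $b/2$, then $F$ is irreducible. Indeed, the kernel $V$ of the trace acts transitively on the irreducible factors of $F$ by translating $X$. If there are several, choose a subgroup $V_1$ of index two containing the stabiliser of one of them. The roots in $X$ of its $V_1$-translates form a coset of $V_1$. So the product of the distinct translates is $L(X)+P(Y)$, where $L=\prod_{z\in V_1}(X+z)$. Then $F=(L+P)(L+P+\gamma)$ for a constant $\gamma$, and $H=P^2+\gamma P$ has no odd exponent above $b/2$.

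For $q=8$ and $H=Y^6+Y^5+Y^3$, the estimates for $X^2$, $X^2Y$ and $X^3$ rise from $16$, $14$, $13$ to $20$, $16$, $14$. The improved code construction now gives $[32,7,\ge20]$, $[32,8,\ge18]$, $[32,10,\ge16]$ and $[32,12,\ge14]$, each with dimension one more than in~\cite{GM}. For $q=32$ and $H=Y^{24}+Y^{17}+Y^{12}+Y^6+Y^3$, the estimate for $X^{14}$ rises from $64$ to $176$.
\end{example}

In part 3 of Theorem~\ref{thmopt} the field may be much larger than $\ell$. We next show that $\delta$ is also attained with $\ell=q$. Let $p$ be a prime power, let $r$ be a power of $p$, and let $q=r^m$ with $m\ge2$. Put $a'=q/r$, $b'=(q-1)/(r-1)$, $g=r/p$ and $H(Y)=\Tr_{r/p}(Y^{b'})$. Then
\begin{equation}\label{eqfamily}
F=\Tr_{q/p}(X)-H(Y)=\prod_{\kappa\in\bbF_r,\ \Tr_{r/p}(\kappa)=0}\big(\Tr_{q/r}(X)-Y^{b'}-\kappa\big)
\end{equation}
is a generalised $C_{ab}$ polynomial with $a=ga'$ and $b=gb'$. Its $g$ factors have disjoint zero sets with $a'$ points over each $y\in\bbF_q$, so $F$ is optimal over $\bbF_q$. Let $E(k)$ be the code spanned by $\vec u_1,\dots,\vec u_k$. Let $\widetilde E(d)$ be the improved code, spanned by the $\vec u_s$ with $\delta(M_s)\ge d$.

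\begin{theorem}\label{thmexact}
For $F$ as in~(\ref{eqfamily}) and $B=\bbF_q$, the minimum distance of $E(k)$, and that of $\widetilde E(d)$ for $d\le n$, equals the least value of $\delta$ on the monomials spanning the code.
\end{theorem}
\begin{proof}
Let $M$ attain this least value. We must find a codeword of weight $\delta(M)$. By~(\ref{eqdelta}), both sets of spanning monomials are closed under taking divisors. There are $a$ elements $x$ with $\Tr_{q/p}(x)=1$ and $b$ elements $y$ with $H(y)=1$. Choose a set $B_0$ of $\alpha_2$ values of $y$, as few as possible with $H(y)=1$, and put $A_0=\prod_{y\in B_0}(Y-y)$.

Suppose that $\delta(M)=\delta_{\rm irr}(M)$. Multiply $A_0$ by $\alpha_1$ distinct factors $X-x$ with $\Tr_{q/p}(x)=1$. The product has $a\alpha_2+\alpha_1\min\{b,q-\alpha_2\}$ zeros in $Z$, so its weight is $\delta_{\rm irr}(M)$. All its monomials divide $M$, so it gives a codeword.

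Otherwise $\alpha_2<q-b$. Then~(\ref{eqeps}) can be rewritten as
\begin{equation}\label{eqtheta}
\delta(M)=\min_{0\le j\le\nu}(g-j)\big(a'q-w(M)+ja'b'\big),
\end{equation}
and the minimum is taken at $j=\nu$. For an arbitrary monomial in $\Box$, dropping the positive parts in~(\ref{eqeps}) gives the same relation with $\ge$. Fix $\omega\in\bbF_r$ with $\Tr_{r/p}(\omega)=1$. Multiply $A_0$ by $\nu$ of the factors in~(\ref{eqfamily}) and by $T$ distinct factors $X-x$ with $\Tr_{q/r}(x)=\omega$. On the zero set of a remaining factor, each line $X=x$ contains the $b'$ points with $y^{b'}=\omega-\kappa$. These have $H(y)=1$, so $y\notin B_0$. The weight of the product is therefore
$$(g-\nu)\big(a'(q-\alpha_2)-Tb'\big)=\delta(M).$$
Each of its monomials divides some $M'=X^{ja'+T}Y^{\alpha_2+(\nu-j)b'}$ with $0\le j\le\nu$. We have $M'\in\Box$, $M'\preceq M$ and $w(M')=w(M)$. Comparing with~(\ref{eqtheta}) gives $\delta(M')\ge\delta(M)$. So the word lies in the code.
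\end{proof}

\begin{example}
The choice $p=2$, $r=4$ gives the polynomials with $(a,b,q)=(8,10,16)$ and $(32,42,64)$ considered in~\cite[Sec.~4]{GM}. The choice $p=2$, $r=8$, $q=64$ gives $(a,b)=(32,36)$. For leading monomial $X^{23}$ the estimate in~\cite{GM} is then $772$, while the true least weight is $\delta(X^{23})=898$.
\end{example}

\section{Generalised Hamming weights}\label{secghw}
The $h$th generalised Hamming weight $d_h$ of a code is the least size of the support of an $h$-dimensional subcode $D$. The non-zero words of $D$ have exactly $h$ different leading monomials. Minimising the following estimates over all possible sets of $h$ leading monomials therefore bounds $d_h$. The point set is now arbitrary.

\begin{theorem}\label{thmghw}
Let $Z$ be any set of $n$ zeros in $\bbF_q^2$ of a generalised $C_{ab}$ polynomial $F$. Let $D\subseteq\bbF_q^n$ be a subspace with set of leading monomials $\mathcal M$. Let $\mu$ be $\Delta(I_q)$ with all multiples of elements of $\mathcal M$ removed. Then
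\begin{equation}\label{eqghw}
\#\Supp D\ge n-|\mu|+\epsilon(\mu).
\end{equation}
If $F$ is irreducible, then
$$\#\Supp D\ge n-\max\{|\eta|\mid\eta\subseteq\mu\text{ admissible and connected}\}.$$
For all $a$, $b$, $\ell$ and $\mathcal M\subseteq\Box$, each of the two bounds is attained on some set $Z(F,B)$ with $\#B=\ell$.
\end{theorem}
\begin{proof}
Let $D$ be spanned by the evaluations of polynomials $A_1,\dots,A_h$ whose leading monomials form $\mathcal M$. Then $\eta=\Delta(I_q+\langle A_1,\dots,A_h\rangle)$ is contained in $\mu$, and $\#\Supp D=n-|\eta|$ by~(\ref{eqfoot}). The bounds follow from Theorem~\ref{thmfoot} and Lemma~\ref{lemeps}.

Conversely, realise a maximising $\eta$ by a set $Z'\subseteq Z(F,B)$. The polynomials $A_M$, $M\in\mathcal M$, from the proof of Theorem~\ref{thmopt} vanish on $Z'$. Their evaluations span a space with leading monomials $\mathcal M$ and support of size at most $n-|\eta|$.
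\end{proof}

Here $n-|\mu|$ is the ordinary footprint bound (see~\cite{Geil26}). The correction $\epsilon(\mu)$ is easy to compute, being the length of a shortest path from $0$ to $a$ on the vertices $0,a',\dots,ga'$.

\begin{example}
For one word on an irreducible curve, Theorem~\ref{thmopt} gives the value of the partition with a single block, just as when $g=1$. This fails for two words. Let $(a,b,\ell)=(4,6,8)$ and $\mathcal M=\{X^2,XY^4\}$, so that $\mu=(8,4,0,0)$. A single block would give $22$, while~(\ref{eqghw}) gives $21$. For $\eta=(7,4,0,0)$ the intervals $[0,2)$, $[2,4)$ and $[1,4)$ are flat. So $\eta$ is admissible and connected, and $21$ is attained on an absolutely irreducible curve.
\end{example}

\begin{proposition}
For $F$ as in~(\ref{eqfamily}) with $p=2$, $r=4$ and $B=\bbF_q$, the bound~(\ref{eqghw}) is attained for every $\mathcal M$. Hence $d_h(E(k))$ is the minimum of its right-hand side over the $h$-element subsets of $\{M_1,\dots,M_k\}$.
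\end{proposition}
\begin{proof}
It suffices to realise every admissible $\eta\subseteq\Box$ by a subset of $Z$. As $g=2$, there are one or two blocks. To a single block attach the factor $F$ and the grid $\{\Tr_{q/2}(x)=1\}\times\{H(y)=1\}$. To two blocks attach the factors with $\kappa=0,1$ and the grids $\{\Tr_{q/4}(x)=\omega\}\times\{y^{b'}=\omega+\kappa\}$, where $\omega\in\bbF_4\setminus\bbF_2$.

In both cases the factor of a block $[s,t)$ vanishes on a grid $\{x_s,\dots,x_{t-1}\}\times B_s$. The $B_s$ are disjoint and $\#B_s=(t-s)b/a\ge\eta_s-\eta_{t-1}$. So we can list $\bbF_q$ as $y_1,\dots,y_q$ with $y_j\in B_s$ for $\eta_{t-1}<j\le\eta_s$. For each block take all zeros $(x,y_j)$ of its factor with $j\le\eta_{t-1}$, and the points $(x_i,y_j)$ with $s\le i<t$ and $\eta_{t-1}<j\le\eta_i$. This gives $|\eta|$ points in all.

For $i\in[s,t)$ multiply $\prod_{s\le i'<i}(X-x_{i'})\prod_{j\le\eta_i}(Y-y_j)$ by the factor of the preceding block, if there is one. The result vanishes on all the chosen points and has leading monomial $X^iY^{\eta_i}$. So their footprint is $\eta$.
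\end{proof}

\section{Formulation at linear code level and decoding}\label{seclin}
Let $\vec u_1,\dots,\vec u_n$ and $\vec w_1,\dots,\vec w_n$ be any two bases $\mathcal U$ and $\mathcal W$ of $\bbF_q^n$, with index functions $\rho_{\mathcal U}$ and $\rho_{\mathcal W}$. Use $\rho_{\mathcal W}$ for all products and $\rho_{\mathcal U}$ for the codeword. Theorem~\ref{thmnew} then holds with the same proof, and the multipliers in $\mathcal L(t)$ may come from any third basis. If some coefficients are known to vanish for all codewords with $\rho_{\mathcal U}=i$, then by linearity they vanish whenever $\rho_{\mathcal U}\le i$. We may then delete the corresponding $\vec u_s$ when treating $i$, here and below. In this way Theorem~\ref{thmnew} also improves the most general form of the bound, given in~\cite[Sec.~7]{GM}.

\begin{lemma}\label{lemtriangle}
We have $\sigma_K(\vec x+\vec x')\le\sigma_K(\vec x)+\sigma_K(\vec x')$. A value of $\sigma_K$ can be computed with $O(n^4)$ field operations.
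\end{lemma}
\begin{proof}
Let $f_{l,\vec x}(\vec y)$ be the coefficient of $\vec w_l$ in $\vec x\ast\vec y$. Write $V_l=V_l(K)$, so that $V_1\subseteq\cdots\subseteq V_n$. Call a tuple $(\phi_1,\dots,\phi_n)$ of linear forms on $\bbF_q^n$ a completion of $\vec x$ if $\phi_l=f_{l,\vec x}$ on $V_l$ for every $l$. We claim that $\sigma_K(\vec x)$ is the least rank of a completion (compare~\cite{KW}).

If $l\in\Lambda_K(\vec x)$ with witness $\vec y$, then every completion has $\phi_l(\vec y)\ne0$ and $\phi_m(\vec y)=0$ for $m>l$. So its rank is at least $\sigma_K(\vec x)$. Conversely, define $\phi_n,\dots,\phi_1$ in this order. For $l\in\Lambda_K(\vec x)$ put $\phi_l=f_{l,\vec x}$. For any other $l$, the form $f_{l,\vec x}$ vanishes on the common kernel in $V_l$ of the $f_{m,\vec x}$ with $m>l$. So it equals some $\sum_{m>l}\gamma_mf_{m,\vec x}$ on $V_l$, and we put $\phi_l=\sum_{m>l}\gamma_m\phi_m$. This is a completion of rank at most $\sigma_K(\vec x)$, which proves the claim. The sum of completions of $\vec x$ and $\vec x'$ is a completion of $\vec x+\vec x'$, and the inequality follows.

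Finally, $l\in\Lambda_K(\vec x)$ if and only if $f_{l,\vec x}$ is not in the span of the forms $f_{m,\vec x}$ with $m>l$ and $f_{m,\vec z}$ with $m\ge l$ and $\vec z$ in a basis of $K$. One Gaussian elimination on $O(n^2)$ forms decides this for all $l$.
\end{proof}

\begin{theorem}\label{thmdecode}
Let $C$ be a linear code. For each non-zero value $i$ of $\rho_{\mathcal U}$ on $C$, choose $0\le v_i<i$.
\begin{enumerate}
\item If $2\tau<\beta(i,v_i)$ for all these $i$, then $\tau$ errors can be corrected with $O(n^4\sum_iq^{v_i+1})$ field operations.
\item If $2\tau<\beta'(i,v_i)$ for all these $i$, then $O(q^2n^6)$ field operations suffice. This holds in particular when $2\tau$ is less than the bound of Geil and Martin.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\vec r=\vec c+\vec e$, where $w_H(\vec e)\le\tau$ and $\vec c=\sum_{s\le i}a_s\vec u_s\in C$. It suffices to find $a_i$. We can then subtract a codeword with that $i$th coefficient and $\rho_{\mathcal U}\le i$, and proceed to the next smaller value of $i$. Write $v=v_i$.

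For $0\le t\le v$ call $(x_i,\dots,x_{i-t})$ \emph{acceptable} if
$$\sigma_{K_t}\Big(\vec r-\sum_{s=i-t}^ix_s\vec u_s\Big)\le\tau.$$
By Lemma~\ref{lembasic} the true tuple $(a_i,\dots,a_{i-t})$ is acceptable. By Lemma~\ref{lemtriangle} every acceptable tuple then satisfies
\begin{equation}\label{eqdiff}
\sigma_{K_t}\Big(\sum_{s=i-t}^i(x_s-a_s)\vec u_s\Big)\le2\tau.
\end{equation}
In part 1 this forces $x_i=a_i$ when $t=v$, so we test all $q^{v+1}$ tuples. The same applies in part 2 if $v=0$.

For part 2 with $v\ge1$, examine each $\gamma\in\bbF_q$ as follows. Start with the tuple $(\gamma)$. For $t=1,\dots,v$, list the acceptable extensions of the current tuple by one entry. If there is none, reject $\gamma$. If there are two or more, accept $\gamma$. If there is exactly one, continue with it, and accept $\gamma$ if $t=v$.

If $\gamma=a_i$, the current tuple is always the true one, so $\gamma$ is accepted. Let $\gamma\ne a_i$ and suppose that the current tuple is $(\gamma,a_{i-1},\dots,a_{i-t+1})$. For an extension with $x_{i-t}\ne a_{i-t}$, the word in~(\ref{eqdiff}) is a non-zero multiple of $\vec u_i+\gamma'\vec u_{i-t}$ with $\gamma'\ne0$. Since $\beta'(i,v)>2\tau$, this extension is not acceptable. So only the extension by $a_{i-t}$ can be. At $t=v$ it fails too, because the word in~(\ref{eqdiff}) is then a non-zero multiple of $\vec u_i$. Hence $\gamma$ is rejected. For each $i$ we make at most $q^2n$ tests.
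\end{proof}

The case $v_i=0$ covers the Feng--Rao bound with one-way well-behaving pairs, and is in substance majority coset decoding~\cite{Duursma}. The decoder in~\cite{GMR} requires well-behaving pairs. For the codes of Section~\ref{secopt} we have $v_i<g$, so part 1 decodes up to half the bound $\delta$ with $O(q^gn^5)$ operations.

\section{A comparison with the bound for dual codes}\label{secdual}
Geil and Martin ask whether their bounds for primary and dual codes imply each other. As stated in~\cite[Sec.~8]{GM}, following~\cite{GMdual}, the dual bound needs a correction. It uses three bases $\mathcal U,\mathcal V,\mathcal W$ and includes the following assertion. Suppose that $\vec c\cdot\vec w_l\ne0$, and that $\vec c\cdot\vec w_s=0$ for $s<l$ and for $s=l+1$. Suppose that for each $i$ in a set $\mathcal I'$ there is a $j$ with $\rho_{\mathcal W}(\vec u_i\ast\vec v_j)=l$, such that $\rho_{\mathcal W}(\vec u_{i'}\ast\vec v_j)$ is less than $l$ or equal to $l+1$ for all smaller $i'\in\mathcal I'$. Then $w_H(\vec c)\ge\#\mathcal I'$.

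\begin{example}
Let $\vec e_1,\vec e_2,\vec e_3$ be the unit vectors of $\bbF_q^3$ and take
$$\mathcal U=(\vec e_1+\vec e_3,\vec e_1,\vec e_2),\quad\mathcal V=(\vec e_1,\vec e_1+\vec e_3,\vec e_2),\quad\mathcal W=(\vec e_2,\vec e_1,\vec e_3).$$
Let $\vec c=\vec e_1$ and $l=2$. We have $\vec u_1\ast\vec v_1=\vec u_2\ast\vec v_2=\vec w_2$ and $\rho_{\mathcal W}(\vec u_1\ast\vec v_2)=3$. So $\mathcal I'=\{1,2\}$ satisfies the assumptions, but $w_H(\vec c)=1$.
\end{example}

The cause is that a product of index above $l$ may still involve $\vec w_l$. If this is forbidden for the products used, the argument of~\cite{GMdual} is valid. Each of its cases is then a union of cosets satisfying the hypothesis of the next proposition, with the $\vec u_i$, $i\in\mathcal I'$, as the $\vec x_s$. So the corrected dual bound, like the primary one, follows from the inequality $w_H\ge\sigma_K$.

\begin{proposition}
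Suppose that for all $\vec c\,'\in\vec c+K$ and $1\le s\le t\le d$, the number $\vec c\,'\cdot(\vec x_s\ast\vec y_t)$ is zero for $s<t$ and non-zero for $s=t$. Then $\sigma_K(\vec c)\ge d$ for a basis $\mathcal W$ that depends only on the $\vec x_s$.
\end{proposition}
\begin{proof}
An affine function without zeros is constant. Hence $\vec z\cdot(\vec x_s\ast\vec y_t)=0$ for all $\vec z\in K$ and $s\le t$. By triangularity the $\vec x_s$ are independent. Choose $\mathcal W$ so that its first $n-t$ vectors span $\{\vec x_1,\dots,\vec x_t\}^\perp$ for each $t\le d$. Then $\vec y_t\in V_{n-t+1}(K)$ and $\rho_{\mathcal W}(\vec c\ast\vec y_t)=n-t+1$.
\end{proof}

\section{Conclusion}\label{secconc}
We have strengthened the bound of Geil and Martin for all primary codes and shown how to decode up to half their bound in polynomial time. For generalised $C_{ab}$ polynomials with $\ell$ full fibres we have found the best bounds on all generalised Hamming weights that depend only on $a$, $b$, $\ell$ and the leading monomials, both with and without irreducibility.

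Two questions remain. For a prescribed field with $\ell=q$ we proved exactness only for the family~(\ref{eqfamily}), and for other polynomials the true weights may be larger. Also, our decoder for the stronger bound $\delta$ is polynomial only for fixed $\gcd(a,b)$, and we do not know whether this restriction can be removed.

\end{document}
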